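\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb,MnSymbol}
\usepackage{hyperref,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\GLP}{\mathsf{GLP}}

\title{A short proof of neighbourhood completeness for $\GLP$ with (non-)well-founded derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shamkanov proved that the provability logic $\GLP$ with infinitary derivations is strongly complete for the algebraic and the neighbourhood global-local consequence relations. We give a short self-contained proof of this theorem. It rests on one lemma, which adds a single world of a prescribed type to a $\GLP$-frame, and it involves neither ordinal ranks nor topologies. The same lemma shows in a few lines that every $\Box$-founded $\GLP$-algebra embeds into the powerset algebra of a frame.\\\\
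\textit{Keywords:} provability logic, infinitary derivations, algebraic semantics, neighbourhood semantics, one-point extensions.
\end{abstract}

\section{Introduction}

In a non-well-founded derivation, a formula may be justified by an infinite regress, provided that every infinite branch meets a suitable condition. In provability logics, the condition is that the branch passes through the necessitation rule infinitely often. This article is concerned with the semantics of such derivations in Japaridze's logic $\GLP$ \cite{Jap}, which has a provability modality $\Box_n$ for each natural number $n$.

The logic $\GLP$ is Kripke incomplete, but Beklemishev and Gabelaia \cite{BG} proved it weakly complete for neighbourhood semantics. Shamkanov showed that non-well-founded derivations capture global neighbourhood consequence, first for the unimodal logic $\mathsf{GL}$ (see \cite{ShGL}) and then for $\GLP$ \cite{ShAiML}. The most general result is Theorem~7 of \cite{Sh}. It deals with global-local consequence, where one set of hypotheses is assumed at a given world and another at all remaining worlds. It states that this relation coincides with infinitary derivability and with consequence over $\Box$-founded $\GLP$-algebras. We reprove this theorem in full.

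The proof in \cite{Sh} builds a frame on the set of all ultrafilters of a $\Box$-founded algebra. It develops a theory of ordinal heights in such algebras, uses it to rank the ultrafilters, and obtains a first scattered topology. It then passes repeatedly to maximal extensions and to derivative topologies, which requires a structural description of both.

Here we construct just one world. Given a model, we can adjoin a world satisfying any maximal consistent set that contains $\Box_0\theta$ for all formulas $\theta$ true in the model. The neighbourhoods of the new world are given by a chain of maximal filters (Lemma~\ref{filters}). We apply this to a model whose true formulas are exactly the global consequences of the hypotheses. It follows that every semantic consequence is finitarily derivable from the local hypotheses and one boxed global consequence (Lemma~\ref{step}). Repeating this step produces an infinitary derivation. Thus completeness needs no heights, ranks or topologies, and no representation theorem.

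Several ingredients have predecessors. The use of maximality to secure the axiom $\Diamond_n\varphi\to\Box_{n+1}\Diamond_n\varphi$ is due to Beklemishev and Gabelaia \cite{BG} and was adapted to algebras in \cite{ShAiML,Sh}. Our Lemma~\ref{filters} is a one-point algebraic form of that idea. Attaching a new point to a sum of models is familiar from Shehtman's ultrabouquets \cite{She} and from the bouquets of \cite{AF,AS}. Razumnyi and Shamkanov \cite{RS} use such a step to obtain non-well-founded sequent proofs for the predicate version of $\mathsf{GL}$, where there is only one modality. The routine parts, Sections~\ref{s:der}--\ref{s:nbh}, are condensed from \cite{Sh} and are proved here in full. The main theorem uses only textbook facts about Boolean and Lindenbaum--Tarski algebras, together with the lemmas of K\"onig and Zorn. The theorem of \cite{BG} enters only in the last section, in a corollary about ordinary derivations.

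\section{Infinitary derivations in $\GLP$}
\label{s:der}

In this section, we fix the calculus and its two kinds of infinitary derivations, and single out a simple pattern common to both.

Formulas are generated from countably many variables and $\bot$ by $\to$ and $\Box_0,\Box_1,\dotsc$. The other Boolean connectives are defined as usual, and $\Diamond_n$ stands for $\neg\Box_n\neg$. The axioms of $\GLP$ are the classical tautologies and the formulas
\begin{gather*}
\Box_n(\varphi\to\psi)\to(\Box_n\varphi\to\Box_n\psi),\qquad
\Box_n(\Box_n\varphi\to\varphi)\to\Box_n\varphi,\\
\Diamond_n\varphi\to\Box_{n+1}\Diamond_n\varphi,\qquad
\Box_n\varphi\to\Box_{n+1}\varphi.
\end{gather*}
Its rules are the first two of the following three:
\[
\mathsf{mp}\ \frac{\varphi\qquad\varphi\to\psi}{\psi},\qquad
\mathsf{nec}\ \frac{\varphi}{\Box_0\varphi},\qquad
\omega\ \frac{\Box_0\varphi_1\to\varphi_0\qquad\Box_0\varphi_2\to\varphi_1\qquad\dots}{\varphi_0}.
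\]
We write $\Gamma\vdash_l\varphi$ if $\GLP\vdash\bigwedge\Gamma'\to\varphi$ for some finite $\Gamma'\subset\Gamma$.

An \emph{$\omega$-derivation} is a well-founded tree of formulas built with all three rules. An \emph{$\infty$-derivation} is a tree built with ($\mathsf{mp}$) and ($\mathsf{nec}$) in which each infinite branch passes through ($\mathsf{nec}$) infinitely often. Leaves that carry non-axioms are \emph{assumptions}. The premise of ($\mathsf{nec}$) and the premises of ($\omega$) other than the first are \emph{boxed premises}. An assumption is \emph{boxed} if its path to the root contains a boxed premise.

\begin{definition}
We write $\Sigma;\Gamma\Vdash_\omega\varphi$ if $\varphi$ has an $\omega$-derivation whose boxed assumptions belong to $\Sigma$ and whose other assumptions belong to $\Gamma$. The relation $\Sigma;\Gamma\Vdash_\infty\varphi$ is defined in the same way from $\infty$-derivations.
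\end{definition}

\begin{definition}
A \emph{ladder} for $(\Sigma,\Gamma,\varphi)$ is a sequence of formulas $(\varphi_i)_{i\in\mathbb N}$ such that $\varphi_0=\varphi$,
\[
\Gamma\vdash_l\Box_0\varphi_1\to\varphi_0,\qquad\text{and}\qquad
\Sigma\vdash_l\Box_0\varphi_{i+1}\to\varphi_i\quad\text{for all } i\geqslant1.
\]
\end{definition}

\begin{lem}\label{ladder}
We have $\Sigma;\Gamma\Vdash_\infty\varphi$ if and only if $(\Sigma,\Gamma,\varphi)$ has a ladder. In this case, $\Sigma;\Gamma\Vdash_\omega\varphi$.
\end{lem}
\begin{proof}
Given a ladder, take finite derivations $\delta_i$ of $\Box_0\varphi_{i+1}\to\varphi_i$ without boxed assumptions, from $\Gamma$ if $i=0$ and from $\Sigma$ otherwise. One application of ($\omega$) joins them into an $\omega$-derivation of $\varphi$. For an $\infty$-derivation, infer each $\varphi_i$ by ($\mathsf{mp}$) from the conclusion of $\delta_i$ and $\Box_0\varphi_{i+1}$, and infer the latter from $\varphi_{i+1}$ by ($\mathsf{nec}$). The only infinite branch meets ($\mathsf{nec}$) infinitely often. In both trees, the boxed assumptions are exactly those of $\delta_1,\delta_2,\dotsc$.

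Conversely, consider an $\infty$-derivation witnessing $\Sigma;\Gamma\Vdash_\infty\varphi$. Let $S_i$ be the set of nodes separated from the root by exactly $i$ applications of ($\mathsf{nec}$). The tree $S_0\cup\dots\cup S_i$ has no infinite branch, so it is finite by K\"onig's lemma. Put $\varphi_0=\varphi$, and for $i\geqslant1$ let $\varphi_i$ be the conjunction of the formulas in $S_i$. Each formula in $S_i$ follows by ($\mathsf{mp}$) from axioms, assumptions lying in $S_i$, and formulas $\Box_0\psi$ with $\psi$ in $S_{i+1}$. These assumptions belong to $\Gamma$ if $i=0$ and to $\Sigma$ otherwise, and $\GLP\vdash\Box_0\varphi_{i+1}\to\Box_0\psi$ for each such $\psi$. Hence $(\varphi_i)_{i\in\mathbb N}$ is a ladder.
\end{proof}

\section{Algebraic semantics}
\label{s:alg}

In this section, we define the algebraic consequence relation and check that $\omega$-derivations are sound for it.

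A \emph{$\GLP$-algebra} is a Boolean algebra with unary operations $\Box_0,\Box_1,\dotsc$ such that, for all $n$,
\begin{gather*}
\Box_n1=1,\qquad \Box_n(a\wedge b)=\Box_na\wedge\Box_nb,\qquad \Box_n(\Box_na\to a)=\Box_na,\\
\Box_na\leqslant\Box_{n+1}a,\qquad \neg\Box_na\leqslant\Box_{n+1}\neg\Box_na.
\end{gather*}
These conditions are equational, so products and homomorphic images of $\GLP$-algebras are again $\GLP$-algebras. Each $\Box_n$ is monotone, and $\Box_n(a\to b)\leqslant\Box_na\to\Box_nb$. Writing $\boxdot_na$ for $a\wedge\Box_na$, we also have the standard facts
\begin{gather}
\Box_na\leqslant a\ \Longrightarrow\ a=1,\label{loeb}\\
\Box_n\boxdot_na=\Box_na,\quad\text{and hence}\quad\Box_na\leqslant\Box_n\Box_na.\label{trans}
\end{gather}
Indeed, $\Box_na\leqslant a$ gives $\Box_na=\Box_n(\Box_na\to a)=\Box_n1=1$, which proves \eqref{loeb}. For \eqref{trans}, put $c=\boxdot_na$. Then $\Box_nc\leqslant\Box_na$, so $a\leqslant\Box_nc\to c$ and $\Box_na\leqslant\Box_n(\Box_nc\to c)=\Box_nc$.

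A \emph{valuation} in a $\GLP$-algebra is a map $v$ from formulas to the algebra that commutes with $\bot$, $\to$ and all $\Box_n$. It sends the theorems of $\GLP$ to $1$. The classes $[\varphi]$ of formulas modulo provable equivalence form the Lindenbaum--Tarski $\GLP$-algebra $\mathcal L$. Valuations $v$ in an algebra correspond to homomorphisms $h$ from $\mathcal L$ to that algebra by $v(\varphi)=h([\varphi])$. Throughout, filters are Boolean filters and may be improper; ultrafilters are proper.

A $\GLP$-algebra is \emph{$\Box$-founded} if $a_0=1$ for every sequence $(a_i)_{i\in\mathbb N}$ satisfying $\Box_0a_{i+1}\leqslant a_i$ for all $i$.

\begin{definition}
We write $\Sigma;\Gamma\VDash\varphi$ if the following holds for every valuation $v$ in a $\Box$-founded $\GLP$-algebra: if $\Box_0v(\xi)=1$ for all $\xi\in\Sigma$, then $v(\varphi)$ lies in the filter generated by $\{v(\psi)\mid\psi\in\Gamma\}$.
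\end{definition}

\begin{prop}\label{algsound}
If $\Sigma;\Gamma\Vdash_\omega\varphi$, then $\Sigma;\Gamma\VDash\varphi$.
\end{prop}
\begin{proof}
Fix $v$ as in the definition, and let $F$ be the filter generated by the values of $\Gamma$. The set $T=\{\psi\mid\Box_0v(\psi)=1\}$ contains $\Sigma$ and the axioms, and is closed under ($\mathsf{mp}$) and ($\mathsf{nec}$). It is also closed under ($\omega$). Indeed, if all formulas $\Box_0\varphi_{i+1}\to\varphi_i$ are in $T$, then the elements $a_i=\Box_0v(\varphi_i)$ satisfy $\Box_0a_{i+1}\leqslant a_i$, and so $a_0=1$. Consequently, in a derivation witnessing $\Sigma;\Gamma\Vdash_\omega\varphi$, every boxed premise belongs to $T$.

We show $v(\varphi)\in F$ by induction on this derivation. The cases of a leaf and of ($\mathsf{mp}$) are clear. If the last rule is ($\mathsf{nec}$), its premise is in $T$, so $v(\varphi)=1$. Suppose the last rule is ($\omega$), with premises $\Box_0\varphi_{i+1}\to\varphi_i$. Applying ($\omega$) to the boxed premises alone, we get $\varphi_1\in T$. Hence $v(\varphi_0)=v(\Box_0\varphi_1\to\varphi_0)$, and this element is in $F$ by the induction hypothesis.
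\end{proof}

\section{Neighbourhood semantics}
\label{s:nbh}

We now turn to frames, describe two operations on them, and compare the neighbourhood consequence relation with the algebraic one.

A \emph{(neighbourhood $\GLP$-)frame} is a set $X$, possibly empty, with operations $\Box_0,\Box_1,\dotsc$ that make $\mathcal P(X)$ a $\GLP$-algebra. Frames can equivalently be presented as $\GLP$-spaces \cite{BG}, but we do not use this. A \emph{model} is a frame with a valuation $v$ in $\mathcal P(X)$. A formula $\varphi$ is \emph{true at a world} $x\in X$ if $x\in v(\varphi)$, and \emph{true in the model} if $v(\varphi)=X$. A set of formulas is true if all its members are.

\begin{definition}
We write $\Sigma;\Gamma\vDash\varphi$ if, in every model, $\varphi$ is true at each world $x$ such that $\Gamma$ is true at $x$ and $\Sigma$ is true at all worlds other than $x$.
\end{definition}

Thus $\emptyset;\Gamma\vDash\varphi$ is local consequence. The relation $\Sigma;\Sigma\vDash\varphi$ is global consequence: $\varphi$ is true in every model in which $\Sigma$ is true.

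The disjoint union of a family of frames $X_j$ is a frame, the \emph{sum}, whose powerset algebra is identified with $\prod_j\mathcal P(X_j)$. Sums of models are formed coordinatewise. A formula is true in a sum if and only if it is true in all summands.

Next, let $U$ be a subset of a frame $X$ with $U\subset\Box_0U$. Then $U\subset\Box_nU$ for all $n$, so $U\cap\Box_n(U\cap Y)=U\cap\Box_nY$ for all $Y\subset X$. Hence $Y\mapsto U\cap Y$ is a homomorphism onto $\mathcal P(U)$ with the operations $Y\mapsto U\cap\Box_nY$, and $U$ is a frame. A valuation $v$ over $X$ has the \emph{restriction} $v^U(\varphi)=U\cap v(\varphi)$, which is a valuation over $U$.

\begin{lem}\label{founded}
The powerset algebra of any frame is $\Box$-founded.
\end{lem}
\begin{proof}
If $\Box_0Y_{i+1}\subset Y_i$ for all $i$, then $Y=\bigcap_iY_i$ satisfies $\Box_0Y\subset Y$. By \eqref{loeb}, $Y$ is the whole frame, and so is $Y_0$.
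\end{proof}

\begin{prop}\label{nbhsound}
If $\Sigma;\Gamma\VDash\varphi$, then $\Sigma;\Gamma\vDash\varphi$.
\end{prop}
\begin{proof}
In a model $(X,v)$, let $\Gamma$ be true at $x$ and $\Sigma$ at all worlds of $S=X\setminus\{x\}$. Put $U=\Box_0S$. Since $S\neq X$, \eqref{loeb} gives $U\not\subset S$, that is, $x\in U$. By \eqref{trans}, $U\subset\Box_0U$, so the restriction $v^U$ is defined. For $\xi\in\Sigma$, we have $S\subset v(\xi)$ and therefore $v^U(\Box_0\xi)=U$. By Lemma~\ref{founded} and the hypothesis, $v^U(\varphi)$ lies in the filter generated by the sets $v^U(\psi)$ for $\psi\in\Gamma$. All these sets contain $x$, so $x\in v(\varphi)$.
\end{proof}

\section{One-point extensions and representation of $\Box$-founded algebras}
\label{s:ext}

This section contains the only substantial construction of the article. To adjoin a world to a frame, we must say, for each $n$, which sets $Y$ of old worlds make $\Box_nY$ true at the new one. The filters $F_n$ of the following lemma serve this purpose.

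\begin{lem}\label{filters}
Suppose $h\colon\mathcal A\to\mathcal B$ is a homomorphism of $\GLP$-algebras and $u$ is an ultrafilter of $\mathcal A$ such that $\Box_0a\in u$ whenever $h(a)=1$. Then there are filters $F_0\subset F_1\subset\dotsb$ of $\mathcal B$ such that, for all $n$, $a\in\mathcal A$ and $b\in\mathcal B$,
\begin{itemize}
\item[(a)] if $b\in F_n$, then $\Box_nb\in F_n$;
\item[(b)] $h(a)\in F_n$ if and only if $\Box_na\in u$;
\item[(c)] if $b\notin F_n$, then $\neg\Box_nb\in F_{n+1}$.
\end{itemize}
\end{lem}
\begin{proof}
The sets $G_n=\{a\in\mathcal A\mid\Box_na\in u\}$ form an increasing chain of filters of $\mathcal A$. Call a filter $F$ of $\mathcal B$ \emph{$n$-admissible} if it is closed under $\Box_n$ and $h^{-1}(F)\subset G_n$. The filter $\{1\}$ is $0$-admissible by the hypothesis. An $n$-admissible filter is $(n+1)$-admissible, because $\Box_nb\leqslant\Box_{n+1}b$. Unions of non-empty chains preserve $n$-admissibility. By Zorn's lemma, we can therefore choose successively $F_0\subset F_1\subset\dotsb$ so that $F_n$ is a maximal $n$-admissible filter. This gives (a) and the left-to-right half of (b).

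Fix $n$ and $b\in\mathcal B$. By \eqref{trans}, $\Box_n(\boxdot_nb\to c)\leqslant\Box_nb\to\Box_nc$ for every $c\in\mathcal B$. So, by (a),
\begin{equation}\label{box}
(\boxdot_nb\to c)\in F_n\ \Longrightarrow\ (\Box_nb\to\Box_nc)\in F_n.
\end{equation}
The filter $\{c\mid(\boxdot_nb\to c)\in F_n\}$ includes $F_n$ and contains $b$. It is closed under $\Box_n$ by \eqref{box}, since $\boxdot_nb\leqslant\Box_nb$. If $b\notin F_n$, it cannot be $n$-admissible, by the maximality of $F_n$. Thus
\begin{equation}\label{max}
b\notin F_n\ \Longrightarrow\ (\boxdot_nb\to h(a))\in F_n\ \text{ for some } a\notin G_n.
\end{equation}

To finish (b), suppose $g\in G_n$ and $h(g)\notin F_n$. By \eqref{max}, there is $a\notin G_n$ with $h(\boxdot_ng\to a)\in F_n$, so that $(\boxdot_ng\to a)\in G_n$. But $\boxdot_ng\in G_n$ by \eqref{trans}. Hence $a\in G_n$, a contradiction.

For (c), let $b\notin F_n$ and take $a$ from \eqref{max}. By \eqref{box},
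\[
(\Box_nb\to h(\Box_na))\in F_n\subset F_{n+1}.
\]
Since $a\notin G_n$, the ultrafilter $u$ contains $\neg\Box_na$, and therefore also $\Box_{n+1}\neg\Box_na$. By (b), $\neg h(\Box_na)\in F_{n+1}$. It follows that $\neg\Box_nb\in F_{n+1}$.
\end{proof}

\begin{lem}[one-point extension]\label{point}
Suppose $X$ is a frame, $x\notin X$, $h\colon\mathcal A\to\mathcal P(X)$ is a homomorphism of $\GLP$-algebras, and $u$ is an ultrafilter of $\mathcal A$ such that $\Box_0a\in u$ whenever $h(a)=X$. Then $X'=X\cup\{x\}$ can be made into a frame with a homomorphism $h'\colon\mathcal A\to\mathcal P(X')$ such that, for all $a\in\mathcal A$,
\[
h'(a)\cap X=h(a),\qquad\qquad x\in h'(a)\Longleftrightarrow a\in u.
\]
\end{lem}
\begin{proof}
Apply Lemma~\ref{filters} with $\mathcal B=\mathcal P(X)$. Identify $\mathcal P(X')$ with $\mathcal B\times\{0,1\}$, write $\|P\|$ for the truth value of a statement $P$, and set
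\[
\Box'_n(b,e)=(\Box_nb,\ \|b\in F_n\|),\qquad\qquad h'(a)=(h(a),\ \|a\in u\|).
\]
The map $h'$ is a Boolean homomorphism, and it commutes with the modal operations by (b).

It remains to check the five conditions defining a $\GLP$-algebra. They hold in the first coordinate because they hold in $\mathcal B$. In the second coordinate, the first two say that $F_n$ is a filter, the fourth says that $F_n\subset F_{n+1}$, and the fifth is (c). The third says that
\[
(\Box_nb\to b)\in F_n\Longleftrightarrow b\in F_n.
\]
From right to left, this is trivial. If $(\Box_nb\to b)\in F_n$, then $\Box_nb=\Box_n(\Box_nb\to b)\in F_n$ by (a), and hence $b\in F_n$.
\end{proof}

As a first application, we recover the representation theorem \cite[Theorem~6]{Sh}. It is not needed in the sequel.

\begin{thm}
The $\Box$-founded $\GLP$-algebras are, up to isomorphism, exactly the subalgebras of powerset algebras of frames.
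\end{thm}
\begin{proof}
Such subalgebras are $\Box$-founded by Lemma~\ref{founded}. Conversely, let $\mathcal A$ be $\Box$-founded. Let $K$ be the filter of those elements that are sent to $1$ by every homomorphism from $\mathcal A$ to the powerset algebra of a frame. Choosing a witnessing homomorphism for each $a\notin K$ and taking the sum of the frames, we get $h\colon\mathcal A\to\mathcal P(X)$ with $h^{-1}(1)=K$.

For each $a\in K$, there is $a'\in K$ with $\Box_0a'\leqslant a$. Otherwise, some ultrafilter would contain $\neg a$ and all $\Box_0c$ for $c\in K$, and Lemma~\ref{point} would give a homomorphism $h'$ with $h'(a)\neq1$. Iterating and using $\Box$-foundedness, we obtain $a=1$. Thus $K=\{1\}$, and $h$ is an embedding.
\end{proof}

\section{Neighbourhood completeness}

In this section, we use one-point extensions to build a ladder for any semantic consequence, and derive the main theorem.

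\begin{lem}\label{step}
If $\Sigma;\Gamma\vDash\varphi$, then there is a formula $\theta$ such that $\Sigma;\Sigma\vDash\theta$ and $\Gamma\vdash_l\Box_0\theta\to\varphi$.
\end{lem}
\begin{proof}
Let $K=\{\theta\mid\Sigma;\Sigma\vDash\theta\}$. This set includes $\Sigma$ and is closed under finite conjunctions. For each $\psi\notin K$, choose a model in which $\Sigma$ is true and $\psi$ is not. In the sum $(X,v)$ of these models, the true formulas are exactly those of $K$. Let $h\colon\mathcal L\to\mathcal P(X)$ be the homomorphism corresponding to $v$.

Suppose that $\Gamma\nvdash_l\Box_0\theta\to\varphi$ for all $\theta\in K$. Since $\Box_0$ commutes with conjunctions, the set
\[
\Gamma\cup\{\Box_0\theta\mid\theta\in K\}\cup\{\neg\varphi\}
\]
is consistent with respect to $\vdash_l$. So the classes of its members lie in an ultrafilter $u$ of $\mathcal L$. If $h([\theta])=X$, then $\theta\in K$ and $\Box_0[\theta]\in u$. Lemma~\ref{point} therefore applies and gives a model on $X\cup\{x\}$ with the valuation $\psi\mapsto h'([\psi])$. In this model, $\Sigma$ is true at all worlds of $X$, while $\Gamma$ and $\neg\varphi$ are true at $x$. This contradicts $\Sigma;\Gamma\vDash\varphi$.
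\end{proof}

\begin{thm}[neighbourhood completeness]\label{main}
Let $\Sigma$ and $\Gamma$ be arbitrary sets of formulas, and let $\varphi$ be a formula. Then
\[
\Sigma;\Gamma\Vdash_\infty\varphi\Longleftrightarrow
\Sigma;\Gamma\Vdash_\omega\varphi\Longleftrightarrow
\Sigma;\Gamma\VDash\varphi\Longleftrightarrow
\Sigma;\Gamma\vDash\varphi.
\]
\end{thm}
\begin{proof}
The three implications from left to right are Lemma~\ref{ladder}, Proposition~\ref{algsound} and Proposition~\ref{nbhsound}.

Assume $\Sigma;\Gamma\vDash\varphi$ and put $\varphi_0=\varphi$. Lemma~\ref{step} gives $\varphi_1$ such that $\Sigma;\Sigma\vDash\varphi_1$ and $\Gamma\vdash_l\Box_0\varphi_1\to\varphi_0$. Once we have $\varphi_i$ with $\Sigma;\Sigma\vDash\varphi_i$, the same lemma, with $\Sigma$ in place of $\Gamma$, gives $\varphi_{i+1}$ such that $\Sigma;\Sigma\vDash\varphi_{i+1}$ and $\Sigma\vdash_l\Box_0\varphi_{i+1}\to\varphi_i$. The resulting sequence is a ladder for $(\Sigma,\Gamma,\varphi)$. By Lemma~\ref{ladder}, $\Sigma;\Gamma\Vdash_\infty\varphi$.
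\end{proof}

Strong local and strong global completeness are the cases $\Sigma=\emptyset$ and $\Sigma=\Gamma$. Global algebraic consequence is usually stated in another form: every valuation in a $\Box$-founded $\GLP$-algebra that sends $\Gamma$ to $1$ sends $\varphi$ to $1$. This condition follows at once from $\Gamma;\Gamma\VDash\varphi$, and it implies $\Gamma;\Gamma\vDash\varphi$ by Lemma~\ref{founded}. By Theorem~\ref{main}, it is equivalent to both.

\section{Ordinary derivations}

Finally, we consider finite $\Sigma$. Here we use the weak completeness theorem of Beklemishev and Gabelaia \cite{BG}: \emph{a formula true in all models is provable in $\GLP$.} The following corollary is obtained in \cite[Section~8]{Sh} from uniform interpolation instead.

\begin{cor}
Let $\Sigma$ be finite and $\sigma=\bigwedge\Sigma$. Then $\Sigma;\Gamma\vDash\varphi$ if and only if $\Gamma\vdash_l\Box_0\sigma\to\varphi$. In particular, $\emptyset;\Gamma\vDash\varphi$ if and only if $\Gamma\vdash_l\varphi$.
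\end{cor}
\begin{proof}
If $\Gamma\vdash_l\Box_0\sigma\to\varphi$, then a finite derivation witnesses $\Sigma;\Gamma\Vdash_\omega\varphi$, and Theorem~\ref{main} applies.

Conversely, assume $\Sigma;\Gamma\vDash\varphi$ and take $\theta$ from Lemma~\ref{step}. In any model $(X,v)$, the set $U=\boxdot_0v(\sigma)$ satisfies $U\subset\Box_0U$ by \eqref{trans}. The set $\Sigma$ is true in $(U,v^U)$, and hence so is $\theta$. Thus $\sigma\wedge\Box_0\sigma\to\theta$ is true in all models, so it is provable in $\GLP$. By \eqref{trans} in $\mathcal L$, we get $\GLP\vdash\Box_0\sigma\to\Box_0\theta$. Together with $\Gamma\vdash_l\Box_0\theta\to\varphi$, this yields $\Gamma\vdash_l\Box_0\sigma\to\varphi$.
\end{proof}

\end{document}
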